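\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Dil}{\mathsf{Dil}}
\newcommand{\Ptyx}{\mathsf{Ptyx}}
\newcommand{\Sharp}{\mathsf{Sharp}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Cmp}{\mathsf{Cmp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\rs}{{\upharpoonright}}

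\title{Proof-theoretic ptykes and relativized ordinal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon showed that certain values of the proof-theoretic dilator of a theory are proof-theoretic ordinals relative to $\Sigma^1_2$-singletons. We extend this to all reals and all levels of the analytical hierarchy, and strengthen it from an equality of ordinals to a bi-embeddability of functors: adding the axiom ``$A$ is a ptyx'' shifts the proof-theoretic ptyx of a theory by $A$. Jeon's conjecture on $0^\sharp$ follows. We also answer his question on the comparison of $\Pi^1_2$-consequences modulo true $\Sigma^1_2$-sentences. The ordinal values of the proof-theoretic dilators do not determine this comparison, but embeddability after a shift by $\delta^1_2$ does.
\end{abstract}

\maketitle

\section{Introduction}

Ordinal analysis measures a theory $T$ by the supremum $|T|_{\Pi^1_1}$ of the recursive orders that $T$ proves to be well-founded. This ordinal reflects the $\Pi^1_1$-theorems of $T$ because well-foundedness is $\Pi^1_1$-complete. Girard found objects that play the same part higher up: \emph{dilators} for $\Pi^1_2$ \cite{Gi}, and \emph{ptykes} for the remaining levels \cite{GR}. In our indexing, a $0$-ptyx is a well-order, and an $(n+1)$-ptyx is a finitary functor from $n$-ptykes to well-orders. Thus the $1$-ptykes are the dilators.

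Aguilera and Pakhomov \cite{AP} defined the proof-theoretic dilator $|T|_{\Pi^1_2}$. Up to bi-embeddability, it is the sum of the recursive dilators of $T$. They also identified its values at recursive ordinals.

\begin{theorem}[Aguilera--Pakhomov \cite{AP}]
If $T\supseteq\ACA$ is $\Pi^1_2$-sound and $\alpha$ is a recursive well-order, then $|T|_{\Pi^1_2}(\alpha)=|T+\WO(\alpha)|_{\Pi^1_1}$.
\end{theorem}

Jeon \cite{J} reached non-recursive ordinals by means of \emph{genedendrons}. A genedendron $(D,\varrho)$ is a functorial family of trees $D_\alpha$, with a map $\varrho$ that reads one and the same real $R$ from every infinite branch. Write $T[R]$ for $T$ plus the existence of that real, and $|\cdot|_{\Pi^1_1[R]}$ for the supremum of the provable $R$-recursive well-orders.

\begin{theorem}[Jeon \cite{J}]\label{thm:jeon}
Let $T\supseteq\ACA$ be $\Pi^1_2$-sound. Let $R$ be generated by a recursive $(D,\varrho)$ that is a locally well-founded genedendron, provably in $T$. For every $R$-recursive well-order $\alpha$ such that $D_\alpha$ is ill-founded,
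\[ |T|_{\Pi^1_2}(\alpha)=|T[R]+\WO(\alpha)|_{\Pi^1_1[R]}. \]
\end{theorem}

Here $R$ is a $\Sigma^1_2$-singleton, so $\alpha$ lies below $\delta^1_2$, the supremum of the $\Delta^1_2$ well-orders. In the final section of \cite{J}, Jeon asks what happens at larger ordinals and for higher ptykes. As a test case, he conjectures that
\begin{equation}\label{eq:conj}
|T|_{\Pi^1_3}(0^\sharp)=|T+\exists 0^\sharp|_{\Pi^1_1[0^\sharp]}
\end{equation}
for $\Pi^1_3$-sound $T\supseteq\ACA$, where $0^\sharp$ is viewed as a dilator.

Our main theorem covers all levels and all countable arguments, and it identifies a whole functor rather than one of its values. We write $\preceq$ for embeddability and $\equiv$ for bi-embeddability. The shift $P(A+\cdot)$ is the functor $Z\mapsto P(A+Z)$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $n\geq0$, let $T\supseteq\ACA$ be $\Pi^1_{n+2}$-sound, let $R$ be any real, and let $A$ be any $R$-recursive $n$-ptyx. Put $U=T+\text{``$A$ is an $n$-ptyx''}$. Then
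\[ |T|_{\Pi^1_{n+2}}(A+\cdot)\equiv|U|_{\Pi^1_{n+2}[R]}
\qquad\text{and}\qquad
|T|_{\Pi^1_{n+2}}(A)=|U|_{\Pi^1_1[R]}. \]
Both statements persist if we add to $U$ any consequences of $U$ together with the true $\Sigma^1_1[R]$-sentences.
\end{theorem*}

The last clause has a converse, so we obtain an exact criterion for each identity to hold in an extension of $U$. The case $n=0$ contains Theorem \ref{thm:jeon}. It also weakens the hypothesis on $D_\alpha$ to a sharp one (Corollary \ref{cor:gen}). Corollary \ref{cor:def} gives a formula for every analytically defined real, with no largeness condition on $\alpha$. The case $n=1$ proves \eqref{eq:conj} (Theorem \ref{thm:sharp}).

The passage from ordinals to functors matters when we compare theories. Walsh \cite{W} showed that proof-theoretic ordinals compare $\Pi^1_1$-consequences modulo true $\Sigma^1_1$-sentences, and Jeon \cite{J2} proved an analogue for $\Sigma^1_2$-consequences. The comparison $S\subseteq^{\Sigma^1_2}_{\Pi^1_2}T$ of $\Pi^1_2$-consequences modulo true $\Sigma^1_2$-sentences is not linear, by a theorem of Aguilera and Pakhomov (see \cite[\S2]{J}). Jeon \cite{J} asks whether it is equivalent to an inequality between the values of $|S|_{\Pi^1_2}$ and $|T|_{\Pi^1_2}$ at suitable ordinals. We refute both directions and supply a replacement.

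\begin{theorem*}[Theorems \ref{thm:compare} and \ref{thm:values}]
For $\Pi^1_2$-sound $S,T\supseteq\ACA$,
\[ S\subseteq^{\Sigma^1_2}_{\Pi^1_2}T\iff |S|_{\Pi^1_2}\preceq|T|_{\Pi^1_2}(\delta^1_2+\cdot). \]
On the other hand, there are true, finitely axiomatized $S,T\supseteq\ACA$ such that $|S|_{\Pi^1_2}(\alpha)=|T|_{\Pi^1_2}(\alpha)$ for every ordinal $\alpha$, but $S\not\subseteq^{\Sigma^1_2}_{\Pi^1_2}T$.
\end{theorem*}

\subsection{How does the proof work?}
The proofs in \cite{AP,J} use an \emph{implicational predilator}. This is the Kleene--Brouwer order of a tree that searches for an embedding of one order into the argument and, at the same time, for a descending sequence in a second order. Kechris \cite{Ke} used tree constructions to prove boundedness theorems for ptykes. We keep the idea of a simultaneous search. For the ordinal identity at $n=0$, a relativization of the implicational predilator would suffice. The function sending each countable $\alpha$ to the ordinal of $T+\WO(\alpha)$ was already studied by Pakhomov and Walsh \cite{PW}.

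The usual embedding of an order $B(Z)$ into such a tree depends on an enumeration of $B(Z)$, so it is not natural in $Z$. We enumerate the \emph{terms} of $B$ instead, and describe an element of $B(Z)$ by its positions over the finite fragments of $B$. To make this natural, we measure positions in a sufficiently saturated extension of $Z$. To make it well-founded, we record a position only when a new term gives a strictly better upper bound for the element.

The outcome, Theorem \ref{thm:bound}, is a boundedness theorem that allows a ptyx as parameter and is provable in $\ACA$. Its ancestors are the $\Sigma^1_1$-boundedness theorems of Girard--Normann \cite{GN} and Kechris--Woodin \cite{KW}; see also \cite{AFRW}. Amalgamation, monotonicity and completeness for ptykes belong to the classical theory \cite{Gi,GR,GN}. We prove the versions that we use, because we need them inside $\ACA$.

\section{Preliminaries}

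All objects are countable and coded by reals. The label $(\ACA)$ means that a statement is provable in $\ACA$ for each fixed $n$; inductions on $n$ are external. A \emph{program} $a$ is an oracle machine, and an assertion about $a(X)$ includes the assertion that $a(X)$ is total. Theories are sets of sentences of second-order arithmetic, with no definability assumption. We write $U\subseteq V$ if $V$ proves every axiom of $U$.

\subsection{Ptykes}
We present ptykes as denotation systems.

\begin{definition}\label{def:ptyx}
A \emph{$0$-preptyx} is a linear order on a subset of $\N$. Its elements are its \emph{terms}, and all have the same arity. Its embeddings are the strictly increasing maps.

An \emph{$(n+1)$-preptyx} $P$ consists of a set of natural numbers called \emph{terms}, an \emph{arity} $\ar(t)$ for each term $t$, and \emph{comparison rules}. Each arity is a finite $n$-preptyx (one with finitely many terms), with the least code in its isomorphism class. For an $n$-preptyx $Z$, let
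\[ P(Z)=\{t(f)\mid t\text{ is a term of }P\text{ and }f\colon\ar(t)\to Z\text{ is an embedding}\}. \]
The \emph{head} of $t(f)$ is $t$, and its \emph{support} is $\ran f$. The rules decide whether $t(f)<t'(f')$ from $t$, $t'$ and the \emph{diagram} of the two elements, that is, the isomorphism type of $(\ran f\cup\ran f',f,f')$. We require:
\begin{enumerate}
\item Every $P(Z)$ is a linear order.
\item (Monotonicity) If $f(u)\leq f'(u)$ for all terms $u$ of $\ar(t)$, written $f\leq f'$, then $t(f)\leq t(f')$.
\end{enumerate}
Terms $t$ of a common arity $d$ are linearly ordered by comparing the elements $t(\mathrm{id}_d)$. An \emph{embedding} of $(n+1)$-preptykes is an injection of terms that preserves arities and rules.

A \emph{$0$-ptyx} is a well-order. An \emph{$(n+1)$-ptyx} is an $(n+1)$-preptyx $P$ such that $P(Z)$ is well-ordered for every $n$-ptyx $Z$. We write $\Ptyx_n$ for the resulting $\Pi^1_{n+1}$-formula, so $\Ptyx_0$ is $\WO$ and $\Ptyx_1$ is $\Dil$.
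\end{definition}

Every set of terms determines a sub-preptyx. We write $P\rs k$ for the one given by the terms below $k$, and code $P$ by the function $k\mapsto P\rs k$. We rename terms when convenient. Finite preptykes have no nontrivial automorphisms, since the terms of each arity are linearly ordered.

By induction on $n$, there are only finitely many isomorphism types of $n$-preptykes with a given finite list of arities, and we can list them effectively. Indeed, the rules refer to finitely many diagrams, and (1) and (2) need only be checked for those $Z$ that are covered by three supports. Hence being a finite preptyx is decidable, and being a preptyx is arithmetical.

An embedding $h\colon Z\to Z'$ induces the increasing map $P(h)(t(f))=t(hf)$. If $h\leq h'$, then $P(h)\leq P(h')$ pointwise. Conversely, let $F$ be a functor from $n$-preptykes to linear orders with this monotonicity property. Suppose that its elements have natural finite supports, and that $x\in\ran F(h)$ whenever $\supp x\subseteq\ran h$. Then $F$ is presented by the preptyx whose terms of arity $d$ are the elements of $F(d)$ with full support. A natural family of increasing maps that preserves supports is an embedding of such presentations.

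Sums are ordered sums at level $0$ and pointwise sums at higher levels. We identify a linear order with the constant preptyx whose terms have empty arity. In particular, $0$ is the empty preptyx. The functor $P(A+\cdot)$ is a preptyx, computable uniformly from $P$ and $A$; the support of an element is the part of its old support outside $A$. It is immediate in $\ACA$ that sub-preptykes and sums of ptykes are ptykes, and that $P(A+\cdot)$ is a ptyx if $P$ and $A$ are.

We use Dickson's lemma: every infinite sequence in a finite product of well-orders has entries $v_i\leq v_j$, coordinatewise, with $i<j$. It is a special case of Higman's lemma, which is provable in $\ACA$ \cite[\S X.3]{Si}.

\begin{lemma}[$\ACA$]\label{lem:finite}
In an $n$-ptyx, the terms of each arity are well-ordered. Every finite $n$-preptyx is a ptyx.
\end{lemma}
\begin{proof}
Both claims are clear for $n=0$. Assume them for $n$. The terms of arity $d$ in an $(n+1)$-ptyx $P$ form a suborder of $P(d)$, and $d$ is a ptyx. This gives the first claim.

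Let $P$ be a finite $(n+1)$-preptyx and $Z$ an $n$-ptyx. An infinite descending sequence in $P(Z)$ would have an infinite subsequence $t(f_i)$ with a fixed head. Dickson's lemma gives $i<j$ with $f_i\leq f_j$, contrary to monotonicity.
\end{proof}

\subsection{Proof-theoretic ptykes}
For a countable family $\mathcal F$ of $m$-ptykes, let $\sum\mathcal F$ be a sum of length $\omega$ in which each member occurs infinitely often.

\begin{lemma}\label{lem:sum}
Let $\mathcal F$ and $\mathcal G$ be countable families of $m$-ptykes that, up to isomorphism, contain $1$ and are closed under finite sums. Then $\sum\mathcal F\preceq\sum\mathcal G$ if and only if each member of $\mathcal F$ embeds into a member of $\mathcal G$.
\end{lemma}
\begin{proof}
For the backward direction, send successive summands into successively later summands. For the forward direction, let $B\in\mathcal F$ and embed $B+1$ into $\sum\mathcal G$. The added term lands in some summand, and $B$ lands in the finite sum ending with that summand.
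\end{proof}

Fix a real $R$ and a new set constant $\dot R$. A \emph{$\Gamma[R]$-sentence} is a sentence $\phi(\dot R)$ with $\phi\in\Gamma$. It is \emph{true} if $\phi(R)$ holds.

\begin{definition}
For a $\Pi^1_{m+1}[R]$-sound theory $U\supseteq\ACA$ in the language with $\dot R$, put
\[ |U|_{\Pi^1_{m+1}[R]}=\sum\{b(R)\mid b\text{ is a program and }U\vdash\Ptyx_m(b(\dot R))\}. \]
Without the oracle, this defines $|T|_{\Pi^1_{m+1}}$. We call its summands the \emph{$T$-provable} $m$-ptykes.
\end{definition}

By Lemma \ref{lem:sum}, the enumeration does not matter up to $\equiv$. For $m=0$, the order type is the supremum of the provable well-orders. For $m=1$, we recover the dilator of \cite{AP}. The definition for $m\geq2$ is not spelled out in \cite{J}, and ours is the direct analogue. Identifying well-orders with their order types, we have
\[ |T|_{\Pi^1_{n+2}}(A)=\sup\{P(A)\mid P\text{ is a $T$-provable $(n+1)$-ptyx}\}. \]
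So any least upper bound of the provable ptykes under $\preceq$ would have these same values. Evaluation at $0$ takes provable ptykes to provable well-orders, and each provable well-order arises from a constant ptyx. Therefore
\begin{equation}\label{eq:zero}
|U|_{\Pi^1_{n+2}[R]}(0)=|U|_{\Pi^1_1[R]}.
\end{equation}

If $R$ comes with a definition $\phi(X)$, we write $T[R]$ for $T+\phi(\dot R)$. In \cite{J}, one assumes that $T$ proves that $\phi$ has at most one solution, adds $\exists X\phi(X)$, and reads $\psi(R)$ as $\forall X(\phi(X)\to\psi(X))$. Under that assumption the two conventions give the same provable statements about $R$. We will not need the assumption otherwise.

\section{Amalgamation}

Let $L$ be a linear order, and let $x$ lie in a linear order extending $L$. The \emph{position of $x$ over $L$} is the pair
\[ \bigl(\{w\in L\mid w<x\},\ \{w\in L\mid w\leq x\}\bigr). \]
Positions over $L$ are linearly ordered by coordinatewise inclusion, even when they come from different extensions. The position of $x$ is below that of $y$ exactly when some $w\in L$ \emph{separates} them, meaning that $x\leq w<y$ or $x<w\leq y$. The position of a member of $L$ is shared by no other point.

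If $L$ is well-ordered, then so are the positions over $L$. To see this, suppose that $w_i$ separates $x_{i+1}$ from $x_i$ in a descending sequence of positions. Then $w_{i+1}\leq w_i$. Equality at two consecutive steps would force $x_{i+2}=w_{i+1}=x_{i+1}$, which is impossible. So $w_{i+2}<w_i$ for all $i$.

\begin{definition}
An extension $Z^+\supseteq Z$ of an $n$-preptyx is \emph{rich} if, for every finite $c\subseteq Z$, every finite $n$-preptyx $c'\supseteq c$ embeds into $Z^+$ by a map fixing $c$.
\end{definition}

\begin{remark}[Transfer]\label{rem:transfer}
Let $Z^+$ be rich over $Z$. Let $x,y$ be elements of some $(n+1)$-preptykes evaluated at $Z$, and put $c=\supp x\cup\supp y$. Suppose that we seek an element $w$ with a given head, subject to a condition on the joint diagram of $x,y,w$. The following are equivalent:
\begin{enumerate}
\item There is such a $w$ over $Z^+$.
\item There is such a $w$ over some extension of $Z$.
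\item There is such a $w$ over some finite extension of $c$.
\end{enumerate}
For (2)$\Rightarrow$(3), restrict to $c\cup\supp w$. For (3)$\Rightarrow$(1), use richness. The answer thus depends only on the heads and the diagram of $x,y$, and we find it by inspecting finitely many diagrams.
\end{remark}

\begin{lemma}[$\ACA$]\label{lem:amalg}
\leavevmode
\begin{enumerate}
\item Let $B_j\supseteq A$ $(j\in\N)$ be $n$-preptykes, any two of which share only the terms of $A$. The union of their terms carries an $n$-preptyx $C$ that extends every $B_j$ and is uniformly arithmetical in the data. If $A$ is a ptyx and every $B_j\setminus A$ is finite, then $C$ is a ptyx.
\item Every $n$-preptyx $Z$ has a rich extension $Z^+$, which is a ptyx if $Z$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
At each level, (1) implies (2). List all pairs $c_j\subseteq c'_j$ of finite preptykes with $c_j\subseteq Z$. Amalgamate $Z$ and a fresh copy of $c'_j$ over $c_j$ to obtain $B_j$. Then amalgamate all the $B_j$ over $Z$.

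We prove (1) for $n=0$. Compare points first by their positions over $A$. Compare points outside $A$ that share a position by the index $j$, and then by the order of $B_j$. This is a linear order extending every $B_j$. Suppose that $A$ is well-ordered. Along a descending sequence, the position and then the index become constant. A tail of the sequence therefore lies in a single $B_j\setminus A$, which is impossible if that set is finite.

Now assume (2) for $n$, and let $A,B_j$ be $(n+1)$-preptykes. Given $Z$, choose a rich $Z^+$. Order $\bigcup_jB_j(Z)$ by the same recipe, using positions over $A(Z^+)$. By transfer, whether two elements are separated by a member of $A(Z^+)$ depends arithmetically on their heads and diagram alone. So the recipe defines comparison rules, and every $C(Z)$ is linearly ordered. Monotonicity concerns one term at a time and is inherited from the $B_j$.

Finally, suppose that $A$ and $Z$ are ptykes and every $B_j\setminus A$ is finite. Choose $Z^+$ to be a ptyx, so that $A(Z^+)$ is well-ordered. As before, a descending sequence in $C(Z)$ has a tail in a single $(B_j\setminus A)(Z)$. This contradicts Lemma \ref{lem:finite}.
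\end{proof}

The next proposition shows that monotonicity does not restrict the class of ptykes.

\begin{proposition}[$\ACA$]\label{prop:mono}
Suppose that $P$ satisfies the definition of an $(n+1)$-preptyx, except perhaps for monotonicity. If $P(Z)$ is well-ordered for every $n$-ptyx $Z$, then $P$ is monotone.
\end{proposition}
\begin{proof}
Suppose that $f\leq g\colon d\to e$ and $t(g)<t(f)$, where we may take $e$ finite. Put $C_0=e$ and $h_0=\mathrm{id}$. Obtain $C_{i+1}$ by amalgamating $C_i$, with index $0$, and a fresh copy $h_{i+1}[e]$ of $e$, with index $1$, along the identification $h_{i+1}f=h_ig$. These finite amalgams are computable by transfer.

We claim that $h_i(x)\leq h_{i+1}(x)$ for every $x\in e(Z)$, where embeddings act on heads. (For $n=0$, omit the arguments $Z$ and $Z^+$.) Otherwise the position of $h_{i+1}(x)$ is below that of $h_i(x)$, since ties are resolved in favor of $h_i(x)$ coming first. A separating element gives $w\in d(Z^+)$ with $x\leq f(w)$ and $g(w)\leq x$, at least one inequality being strict. This contradicts $f\leq g$.

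Let $C=\bigcup_iC_i$. For a ptyx $Z$, every element of $C(Z)$ has the form $h_i(x)$, and this expression is monotone in $(i,x)\in\omega\times e(Z)$. By Dickson's lemma, $C$ is a ptyx. But $t(h_{i+1}f)=t(h_ig)<t(h_if)$ for all $i$, so $P(C)$ is ill-founded.
\end{proof}

\section{Provable boundedness}

In this section $Y$ and $Z$ range over $n$-preptykes, and $B$ over $(n+1)$-preptykes.

\begin{theorem}\label{thm:bound}
For every $\Sigma^1_1$-formula $\theta(X,Y,B)$, there is a program $X\mapsto P^X$ such that $\ACA$ proves the following for all $X$:
\begin{enumerate}
\item $P^X$ is an $(n+1)$-preptyx.
\item If $\theta(X,Y,B)$, then $B\preceq P^X(Y+\cdot)$.
\item $P^X$ is a ptyx if and only if $\forall Y,B\,[\Ptyx_n(Y)\land\theta(X,Y,B)\to\Ptyx_{n+1}(B)]$.
\end{enumerate}
\end{theorem}

We work in $\ACA$ until the proof is complete.

\subsection{Drops}
Recall that heads are natural numbers. For $x\leq y$ in $B(Z)$, let $\lambda(x,y)$ be the least number that is the head of an element of the interval $[x,y]$ in $B(Z')$, for some $Z'\supseteq Z$. It is at most the head of $x$ and at most the head of $y$. By transfer, it is attained over any rich $Z^+$. It is computable from the two heads, the rules of $B$ up to those heads, and the diagram of $x,y$. In particular, it does not change when $Z$ is enlarged. For $x\leq y\leq z$ we have $[x,z]=[x,y]\cup[y,z]$ in every $B(Z')$, so
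\begin{equation}\label{eq:ultra}
\lambda(x,z)=\min\{\lambda(x,y),\lambda(y,z)\}.
\end{equation}

\begin{definition}
A number $i$ is a \emph{drop} of $x\in B(Z)$ if $i=\lambda(x,y)$ for some $Z'\supseteq Z$ and some $y\geq x$ in $B(Z')$.
\end{definition}

We may replace $y$ by an element of $[x,y]$ with head $i$, and then use transfer. Hence:
\begin{equation}\label{eq:drop}
\text{$i$ is a drop of $x$ iff some $y\geq x$ in $B(Z^+)$ has head $i$ and $\lambda(x,y)=i$.}
\end{equation}
The largest drop of $x$ is its head $k$, as $\lambda(x,x)=k$. By \eqref{eq:drop}, the set of drops depends only on $k$ and $B\rs(k+1)$, and is computable from them.

\subsection{The construction}
Fix $X$. The normal form theorem for $\Sigma^1_1$-formulas \cite[\S V.1]{Si} gives a tree $\mathcal S\subseteq\N^{<\omega}$, uniformly recursive in $X$, with the following properties. Each node $s$ of length $k$ carries finite preptykes $Y_s$ and $B_s$ with terms below $k$, such that $Y_{s\rs i}=Y_s\rs i$ and $B_{s\rs i}=B_s\rs i$. Moreover, $\theta(X,Y,B)$ holds exactly when some infinite branch $q$ satisfies $Y=\bigcup_kY_{q\rs k}$ and $B=\bigcup_kB_{q\rs k}$. (The entries of a node record the finite fragments of $Y$ and $B$ and the values of a witness for $\theta$.)

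Let $\mathcal S(Z)$ consist of the pairs $(s,g)$ with $s\in\mathcal S$ and $g\colon Y_s\to Z$ an embedding. Order these pairs by the length of $s$, then by the code of $s$, and then lexicographically by the values of $g$. The last step only compares terms of equal arity. If $Z$ is a ptyx, then $\mathcal S(Z)$ is well-ordered, by Lemma \ref{lem:finite} and Dickson's lemma.

Define $P(Z)=P^X(Z)$ to be the set of triples
\[ u=(s,g,x),\quad\text{where }(s,g)\in\mathcal S(Z),\ x\in B_s(Z),\text{ and $x$ has head }|s|-1. \]
The support of $u$ is $\ran g\cup\supp x$. An embedding $h$ sends $u$ to $(s,hg,B_s(h)(x))$.

To order $P(Z)$, fix a rich $Z^+$. Let $i_0<\dots<i_m$ be the drops of $x$ in $B_s$. The \emph{word} of $u$ is
\[ \langle\nu_0,\pi_0,\dots,\nu_m,\pi_m\rangle, \]
where $\nu_r=(s\rs(i_r+1),\,g\rs(i_r+1))$, and $\pi_r$ is the position of $x$ over $B_{s\rs(i_r+1)}(Z^+)$. We call $(\nu_r,\pi_r)$ the $r$th \emph{block}. We compare triples by comparing their words lexicographically. This makes sense: if two words agree through $\nu_r$, their next entries are positions over the same order.

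Observe that $\pi_r$ is the position of a member of $B_{s\rs(i_r+1)}(Z^+)$ exactly when $r=m$. So no word is a proper initial segment of another. The last block determines $u$. Hence $P(Z)$ is linearly ordered.

\subsection{Verification}
\begin{proof}[Proof of Theorem \ref{thm:bound}]
(1) Drops are computable from $s$. By transfer, a comparison of positions over a finite fragment of $B_s$ is computable from the nodes involved and the diagram of the two elements. Thus the order on $P(Z)$ is independent of $Z^+$, is preserved by embeddings, and is uniformly recursive in $X$. An element clearly comes from any sub-preptyx of $Z$ that contains its support.

For monotonicity, let $h\leq h'\colon Z\to Z'$. The two images of $(s,g,x)$ have the same drops. Since $hg\leq h'g$ and $B_s(h)(x)\leq B_s(h')(x)$, each entry of the first word is at most the corresponding entry of the second.

(2) Let $q$ be a branch witnessing $\theta(X,Y,B)$. Given $Z$, put $Z_1=Y+Z$, and let $\iota\colon Y\to Z_1$ be the inclusion. Send $x\in B(Z)\subseteq B(Z_1)$, with head $k$, to
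\[ e(x)=(q\rs(k+1),\ \iota\rs(k+1),\ x)\in P(Z_1). \]
This map is natural in $Z$, and the part of the support of $e(x)$ that lies in $Z$ is $\supp x$. It remains to show that $e$ is increasing.

Let $x<x'$, with drops $i_0<i_1<\cdots$ and $i'_0<i'_1<\cdots$. Let $r$ be the first block at which the two words differ. We claim that $i_r\leq i'_r$. Choose $y\geq x'$ in $B(Z_1^+)$ with $\lambda(x',y)=i'_r$. By \eqref{eq:ultra},
\[ j:=\lambda(x,y)=\min\{\lambda(x,x'),i'_r\} \]
is a drop of $x$, and $j\leq i'_r$. If $r=0$, the claim follows. If $r>0$, then $i_{r-1}=i'_{r-1}$, and $x,x'$ have the same position over $(B\rs(i_{r-1}+1))(Z_1^+)$. No member of that order lies in $[x,x']$, since it would separate them. Hence $\lambda(x,x')>i_{r-1}$, so $j>i_{r-1}$. This gives $i_r\leq j\leq i'_r$, as claimed.

If $i_r<i'_r$, then $\nu_r<\nu'_r$ because $\nu_r$ is shorter. If $i_r=i'_r$, then $\nu_r=\nu'_r$, and $\pi_r\leq\pi'_r$ because $x<x'$. As the blocks differ, $\pi_r<\pi'_r$. In both cases $e(x)<e(x')$.

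(3) The forward direction follows from (2). For the converse, assume the right-hand side. Let $Z$ be a ptyx, and choose $Z^+$ to be a ptyx by Lemma \ref{lem:amalg}. Suppose that $u_0>u_1>\cdots$ in $P(Z)$.

We show by arithmetical induction on $l$ that the words of almost all $u_j$ have length at least $l$ and share their first $l$ entries. Suppose this holds for $l$. These words are distinct and none is an initial segment of another, so they all have a further entry. The further entries form a non-increasing sequence. They lie either in $\mathcal S(Z)$ or among the positions over a fixed $B_s(Z^+)$. Both orders are well-founded, the second because $B_s$ is finite and hence a ptyx. So the further entries are eventually constant.

Arithmetical comprehension now gives a limit word with infinitely many blocks $(\nu_r,\pi_r)$. Write $\nu_r=(s_r,g_r)$ and $|s_r|=i_r+1$. The $s_r$ form a branch of $\mathcal S$, which yields $Y$ and $B$ with $\theta(X,Y,B)$. The $g_r$ combine to an embedding of $Y$ into $Z$, so $Y$ is a ptyx. By assumption $B$ is a ptyx, and therefore $B(Z^+)$ is well-ordered.

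Put $L_r=B_{s_r}(Z^+)\subseteq B(Z^+)$. Let $y_r$ be the least member of $L_r$ whose position over $L_r$ is at least $\pi_r$. We show that $y_r$ exists, and that $y_r<y_{r-1}$ for $r>0$. Take a triple $(s,g,x)$ whose word begins with the limit blocks $0,\dots,r$. Since $i_r$ is a drop of $x$, \eqref{eq:drop} gives $y\in L_r$ with $x\leq y$ and $\lambda(x,y)=i_r$, computed in $B_s$. So $y_r$ exists and $y_r\leq y$. If $r>0$, then $y_{r-1}\geq x$, and the head of $y_{r-1}$ is at most $i_{r-1}<i_r$. Thus $y_{r-1}$ cannot lie in $[x,y]$, and
\[ y_r\leq y<y_{r-1}. \]
These are comparisons within $L_r$, so they hold in $B(Z^+)$. This contradicts the well-foundedness of $B(Z^+)$.
\end{proof}

As a first consequence, we recover Girard's completeness theorem in the form that we need.

\begin{corollary}\label{cor:nf}
For every $\Pi^1_{n+1}$-formula $\phi(X)$, there is a program $a$ such that $\ACA$ proves that $a(X)$ is an $n$-preptyx and that $\phi(X)\leftrightarrow\Ptyx_n(a(X))$.
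\end{corollary}
\begin{proof}
For $n=0$ this is Kleene's normal form theorem. By induction, a $\Pi^1_{n+2}$-formula is equivalent to $\forall W\,\neg\Ptyx_n(a(X\oplus W))$ for a suitable $a$. Apply Theorem \ref{thm:bound} to the formula saying that $Y=a(X\oplus W)$ for some $W$ and that $B$ is the constant preptyx $\omega^*$, the reverse of $\omega$.
\end{proof}

\section{Connecting the proof-theoretic ptyx and relativized proof theory}

Fix a $\Pi^1_{n+2}$-sound theory $T\supseteq\ACA$, a real $R$, and a program $a$ such that $A=a(R)$ is an $n$-ptyx. Put
\[ T_A=T+\Ptyx_n(a(\dot R)),\qquad T_A^*=T_A+\text{all true $\Sigma^1_1[R]$-sentences}. \]
We consider the two identities
\begin{align}
|T|_{\Pi^1_{n+2}}(A+\cdot)&\equiv|U|_{\Pi^1_{n+2}[R]},\label{eq:I}\\
|T|_{\Pi^1_{n+2}}(A)&=|U|_{\Pi^1_1[R]}.\label{eq:II}
\end{align}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $T_A\subseteq U\subseteq T_A^*$, then $U$ is $\Pi^1_{n+2}[R]$-sound, and both \eqref{eq:I} and \eqref{eq:II} hold.
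\item Let $U\supseteq T_A$ be $\Pi^1_{n+2}[R]$-sound. Then \eqref{eq:I} holds if and only if $T_A^*$ proves every $\Pi^1_{n+2}[R]$-theorem of $U$. Likewise, \eqref{eq:II} holds if and only if $T_A^*$ proves every $\Pi^1_1[R]$-theorem of $U$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $T_A^*\vdash\phi(\dot R)$, then there is a $\Sigma^1_1$-formula $\psi$, true of $R$, such that
\begin{equation}\label{eq:ded}
T\vdash\forall X\,[\Ptyx_n(a(X))\land\psi(X)\to\phi(X)].
\end{equation}
When $\phi$ is $\Pi^1_{n+2}$, so is this sentence. It is then true, and $\phi(R)$ follows. This proves soundness.

If $P$ is a $T$-provable $(n+1)$-ptyx, then $T_A$ proves that $P(a(\dot R)+\cdot)$ is a ptyx. By Lemma \ref{lem:sum},
\begin{equation}\label{eq:lower}
|T|_{\Pi^1_{n+2}}(A+\cdot)\preceq|U|_{\Pi^1_{n+2}[R]}
\end{equation}
for every $\Pi^1_{n+2}[R]$-sound $U\supseteq T_A$.

Conversely, suppose that $T_A^*\vdash\Ptyx_{n+1}(b(\dot R))$. Take $\psi$ as in \eqref{eq:ded} for this sentence, and define the $\Sigma^1_1$-formula
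\[ \theta(Y,B):\quad\exists X\,[\psi(X)\land Y=a(X)\land B=b(X)]. \]
It has no set parameter, so Theorem \ref{thm:bound} gives a recursive preptyx $P$. By \eqref{eq:ded} and clause (3) of that theorem, $T\vdash\Ptyx_{n+1}(P)$. Since $\theta(A,b(R))$ is true, clause (2) gives $b(R)\preceq P(A+\cdot)$. Lemma \ref{lem:sum} yields the reverse of \eqref{eq:lower} for every $U\subseteq T_A^*$ extending $T_A$. This proves \eqref{eq:I}. Evaluating at $0$ and using \eqref{eq:zero} proves \eqref{eq:II}.

(2) The two ``if'' directions follow from \eqref{eq:lower}, its evaluation at $0$, and part (1) applied to $T_A^*$.

Assume \eqref{eq:I}. By Corollary \ref{cor:nf}, a $\Pi^1_{n+2}[R]$-theorem of $U$ can be written as $\Ptyx_{n+1}(b(\dot R))$. By Lemma \ref{lem:sum}, $b(R)\preceq P(A+\cdot)$ for some $T$-provable $P$. The existence of this embedding is a true $\Sigma^1_1[R]$-sentence. Together with $T_A$, it implies $\Ptyx_{n+1}(b(\dot R))$. If we assume \eqref{eq:II} instead, the same argument applies to $\WO(b(\dot R))$ and an embedding of $b(R)$ into $P(A)$.
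\end{proof}

Every countable $n$-ptyx is recursive in some real, so \eqref{eq:II} describes all values of $|T|_{\Pi^1_{n+2}}$ at countable arguments. For $n=0$, it also applies to an uncountable ordinal $\alpha$ in any generic extension where $\alpha$ is countable. Indeed, $T$ remains $\Pi^1_2$-sound by Shoenfield absoluteness, and $|T|_{\Pi^1_2}(\alpha)$ does not change.

\subsection{Definable reals}
A recursive genedendron $(D,\varrho)$ defines its real $R$ by the formula ``for some well-order $Y$, the tree $D_Y$ has an infinite branch with value $X$.'' Its \emph{climax} is the least $\gamma$ such that $D_\gamma$ is ill-founded. By functoriality, $D_\beta$ is ill-founded for all $\beta\geq\gamma$.

\begin{corollary}\label{cor:gen}
Let $T\supseteq\ACA$ be $\Pi^1_2$-sound, let $(D,\varrho)$ be a recursive genedendron generating $R$, and let $\alpha$ be an $R$-recursive well-order. If the climax of $D$ is less than $|T|_{\Pi^1_2}(\alpha)$, then
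\[ |T|_{\Pi^1_2}(\alpha+\cdot)\equiv|T[R]+\WO(\alpha)|_{\Pi^1_2[R]}
\quad\text{and}\quad
|T|_{\Pi^1_2}(\alpha)=|T[R]+\WO(\alpha)|_{\Pi^1_1[R]}. \]
\end{corollary}
\begin{proof}
Write $\alpha=a(R)$. Choose a $T$-provable dilator $E$ such that $E(\alpha)$ is at least the climax. Then ``$D_{E(a(\dot R))}$ has an infinite branch with value $\dot R$'' is a true $\Sigma^1_1[R]$-sentence. Over $T_\alpha$ it implies the definition of $R$. Thus $T_\alpha\subseteq T[R]+\WO(\alpha)\subseteq T_\alpha^*$, and Theorem \ref{thm:main} applies.
\end{proof}

Since $\alpha<|T|_{\Pi^1_2}(\alpha)$, this contains Theorem \ref{thm:jeon}. We cannot replace ``less than'' by ``at most.'' Take $T=\ACA$ and $\alpha=0$, so that $|T|_{\Pi^1_2}(\alpha)=\varepsilon_0$. Let $D$ search for an embedding of the usual notation system for $\varepsilon_0$ into its argument, while $\varrho$ outputs zeros. The climax is $\varepsilon_0$. But $T[R]\vdash\WO(\varepsilon_0)$, so $|T[R]|_{\Pi^1_1[R]}>\varepsilon_0$.

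We can dispense with any condition on $\alpha$ by putting the definition of $R$ into the argument.

\begin{corollary}\label{cor:def}
Let $T\supseteq\ACA$ be $\Pi^1_{n+2}$-sound, and let $\phi(X)$ be a $\Pi^1_{n+1}$-formula true of $R$. Let $a$ be a program and $\psi$ an arithmetical formula such that
\[ T\vdash\forall X\,[\phi(X)\leftrightarrow\psi(X)\land\Ptyx_n(a(X))]. \]
Such $a$ and $\psi$ always exist. For every $R$-recursive well-order $\alpha$,
\[ |T+\phi(\dot R)+\WO(\alpha)|_{\Pi^1_1[R]}=|T|_{\Pi^1_{n+2}}(a(R)+\alpha). \]
The bi-embeddability \eqref{eq:I} holds as well, for this theory and $A=a(R)+\alpha$.
\end{corollary}
\begin{proof}
Existence is Corollary \ref{cor:nf}. The displayed equivalence is $\Pi^1_{n+2}$ and hence true. So $\psi(R)$ holds and $A=a(R)+\alpha$ is an $n$-ptyx. The theory in question is equivalent to $T_A+\psi(\dot R)$, and Theorem \ref{thm:main} applies.
\end{proof}

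\subsection{Zero sharp}
We recall the usual definition of $0^\sharp$ \cite[\S9]{Ka}. Let $\EM(X)$ be the arithmetical statement that $X$ is an unbounded, remarkable Ehrenfeucht--Mostowski blueprint for a model of $V=L$. For an infinite linear order $I$, let $M(X,I)$ be the term model generated by indiscernibles indexed by $I$. \emph{Unboundedness} says that an ordinal defined from some indiscernibles lies below every larger indiscernible. \emph{Remarkability} says that if $\bar a<c<\bar b$ are indiscernibles and $t(\bar a,c,\bar b)<c$, then this value is unchanged when $c,\bar b$ are replaced by larger indiscernibles.

Let $\Sharp(X)$ be the $\Pi^1_2$-formula saying that $\EM(X)$ holds and that $M(X,I)$ is well-founded for every infinite well-order $I$. Its unique solution, if there is one, is $0^\sharp$. Following our convention for definable reals, $T+\exists0^\sharp$ is $T+\Sharp(\dot R)$.

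Call the added copy of $\omega$ in $I+\omega$ the \emph{tail}. Let $F_X(I)$ be the order of those ordinals of $M(X,I+\omega)$ that lie below the first indiscernible of the tail. Then $F_{0^\sharp}(\alpha)$ is the $\alpha$th Silver indiscernible. This is how we view $0^\sharp$ as a dilator; the idea of doing so comes from \cite{AFRW}.

\begin{lemma}[$\ACA$]\label{lem:sharp}
If $\EM(X)$ holds, then $F_X$ is presented by terms and comparison rules that are uniformly recursive in $X$. Moreover, $\Sharp(X)\leftrightarrow\EM(X)\land\Dil(F_X)$.
\end{lemma}
\begin{proof}
Represent $v\in F_X(I)$ as a Skolem term applied to indiscernibles. Let $c$ be one of them, with index in $I$, and write $v=t(\bar a,c,\bar b)$ with $\bar a<c<\bar b$. Say that this representation \emph{depends on} $c$ if its value changes when $c$ is replaced by a new indiscernible $c'$ inserted immediately after $c$. The blueprint $X$ decides whether this is so.

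Suppose that it does not depend on $c$. Let $\mu(\bar a,c,\bar b)$ be the least ordinal $\xi$ with $t(\bar a,\xi,\bar b)=t(\bar a,c,\bar b)$. Then
\[ \mu(\bar a,c',\bar b)=\mu(\bar a,c,\bar b)\leq c<c'. \]
By indiscernibility, $\mu(\bar a,c,\bar b)<c$. By remarkability, $\mu(\bar a,c,\bar b)=\mu(\bar a,\bar e)$ for a tuple $\bar e$ far out in the tail. So $v=t(\bar a,\mu(\bar a,\bar e),\bar b)$ is a representation without $c$, and it uses no new indiscernible from $I$.

Hence $v$ has a representation that depends on all of its indiscernibles from $I$. If one representation depends on $c$, then $c$ occurs in every other one. Otherwise indiscernibility would let us replace $c$ by $c'$ in the equation between the two. So these indiscernibles form the support of $v$. As terms of arity $k$, take the Skolem terms with $k$ variables and constants from the tail whose values are ordinals below the tail and depend on every variable. Keep the least code from each class of equal terms. The blueprint decides these conditions and all comparisons.

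If $\Sharp(X)$ holds, then $F_X$ preserves well-foundedness, and it is a dilator by Proposition \ref{prop:mono}. Conversely, unboundedness shows that the ordinals of $M(X,I)$ embed into $F_X(I)$. If they are well-ordered, then $M(X,I)$ is well-founded, by its rank function.
\end{proof}

\begin{theorem}\label{thm:sharp}
Assume that $0^\sharp$ exists, and let $T\supseteq\ACA$ be $\Pi^1_3$-sound. Then
\[ |T|_{\Pi^1_3}(F_{0^\sharp})=|T+\exists0^\sharp|_{\Pi^1_1[0^\sharp]}
\quad\text{and}\quad
|T|_{\Pi^1_3}(F_{0^\sharp}+\cdot)\equiv|T+\exists0^\sharp|_{\Pi^1_3[0^\sharp]}. \]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sharp}, we can apply Corollary \ref{cor:def} with $n=1$, $\psi=\EM$, $a(X)=F_X$ and $\alpha=0$.
\end{proof}

The same proof works for any other presentation of $0^\sharp$ as a dilator for which $T$ proves the equivalence in Lemma \ref{lem:sharp}. For instance, we could use all ordinals of $M(X,I+\omega)$.

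\section{Comparing theories}

For a class $\Gamma$, write $S\subseteq^{\Gamma}_{\Pi^1_{n+2}}T$ if every $\Pi^1_{n+2}$-sentence provable from $S$ and true $\Gamma$-sentences is provable from $T$ and true $\Gamma$-sentences. For $\Gamma=\Sigma^1_{n+2}$, it suffices to check the $\Pi^1_{n+2}$-theorems of $S$ itself, because a $\Gamma$-hypothesis can be moved into the conclusion.

\begin{theorem}\label{thm:compare}
Let $S,T\supseteq\ACA$ be $\Pi^1_{n+2}$-sound. Then $S\subseteq^{\Sigma^1_{n+2}}_{\Pi^1_{n+2}}T$ if and only if
\[ |S|_{\Pi^1_{n+2}}\preceq|T|_{\Pi^1_{n+2}}(A+\cdot) \]
for some countable $n$-ptyx $A$. One $A$ works for all $S$ and $T$. For $n=0$, we can take $A=\delta^1_2$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:nf}, each true $\Sigma^1_{n+2}$-sentence $\sigma$ is equivalent over $\ACA$ to a sentence $\exists X\,\Ptyx_n(a_\sigma(X))$. Choose witnesses $X_\sigma$, and let $A$ be an $n$-ptyx into which every $a_\sigma(X_\sigma)$ embeds, such as their sum. For $n=0$, the Novikov--Kondo--Addison basis theorem lets us choose each $X_\sigma$ in $\Delta^1_2$. Then $A=\delta^1_2$ will do.

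Suppose that $S\subseteq^{\Sigma^1_{n+2}}_{\Pi^1_{n+2}}T$, and let $B_0$ be an $S$-provable $(n+1)$-ptyx. Choose a true $\sigma$ with $T+\sigma\vdash\Ptyx_{n+1}(B_0)$. Apply Theorem \ref{thm:bound} to the formula ``$B=B_0$, and $a_\sigma(X)\preceq Y$ for some $X$.'' We obtain a $T$-provable $P$ with $B_0\preceq P(A+\cdot)$. Lemma \ref{lem:sum} gives the required embedding.

Conversely, suppose that the embedding exists for some $A$. Write a $\Pi^1_{n+2}$-theorem of $S$ as $\Ptyx_{n+1}(B_0)$. By Lemma \ref{lem:sum}, $B_0\preceq P(A+\cdot)$ for some $T$-provable $P$. Then
\[ \exists Y\,[\Ptyx_n(Y)\land B_0\preceq P(Y+\cdot)] \]
is a true $\Sigma^1_{n+2}$-sentence, and over $T$ it implies $\Ptyx_{n+1}(B_0)$.
\end{proof}

Jeon's question \cite[\S8]{J} concerns $\Pi^1_2$-sound r.e.\ extensions of $\ACA$. It asks whether $S\subseteq^{\Sigma^1_2}_{\Pi^1_2}T$ is equivalent to having $|S|_{\Pi^1_2}(\gamma)\leq|T|_{\Pi^1_2}(\gamma)$ at the climax $\gamma$ of every $\ACA$-provable recursive locally well-founded genedendron.

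The forward direction fails for a simple reason. Take $T=\ACA$ and $S=\ACA+\WO(\varepsilon_0)$. They differ by a true $\Sigma^1_2$-sentence. But $|S|_{\Pi^1_2}(0)>\varepsilon_0=|T|_{\Pi^1_2}(0)$, and $0$ is the climax of a genedendron that ignores its argument. The backward direction fails even if we inspect every ordinal.

\begin{theorem}\label{thm:values}
There is a true $\Pi^1_2$-sentence $\chi$ such that:
\begin{enumerate}
\item $\chi$ is not provable from $\ATR$ and true $\Sigma^1_2$-sentences.
\item $|\ATR+\chi|_{\Pi^1_2}(\alpha)=|\ATR|_{\Pi^1_2}(\alpha)$ for every ordinal $\alpha$.
\end{enumerate}
\end{theorem}

We use the following facts from \cite[Chapter V and \S VII.2]{Si}. The theory $\ATR$ is finitely axiomatized by $\Pi^1_2$-sentences. It proves $\Delta^1_1$-comprehension and the comparability of well-orders. It proves that if the hyperjump of $X$ exists, then $X$ belongs to a countable coded $\beta$-model, that is, a coded $\omega$-model for which $\Sigma^1_1$-formulas are absolute. It also proves that a finite theory with a countable coded $\omega$-model is consistent. The use of G\"odel's theorem below is the familiar one from incompleteness arguments for $\omega$-models.

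\begin{proof}
The consequences of $\PCA$ and the true $\Sigma^1_2$-sentences form a $\Sigma^1_2$ set of true sentences. The set of true $\Pi^1_2$-sentences is not $\Sigma^1_2$. By Corollary \ref{cor:nf}, there is therefore a recursive dilator $G$, provably a predilator in $\ACA$, such that $\Dil(G)$ is not among these consequences.

Let $\Cmp(L,L')$ be the $\Sigma^1_1$-formula saying that one of the linear orders $L,L'$ is isomorphic to an initial segment of the other, possibly the whole of it. Define
\[ \chi:\quad\forall V,W\,[\WO(V)\land\WO(W)\to\Cmp(G(V),W)]. \]
This is a true $\Pi^1_2$-sentence.

(1) It suffices to show that $\PCA+\chi\vdash\Dil(G)$. Given a well-order $V$, form the well-founded part $I$ of $G(V)$. The well-order $I+1$ is not isomorphic to an initial segment of $G(V)$, since that segment would be contained in $I$. By $\chi$, the order $G(V)$ embeds into $I+1$. So it is well-founded.

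(2) Let $E$ be a recursive dilator with $\ATR+\chi\vdash\Dil(E)$. Let $\prec^X_e$ be the relation computed by program $e$ from $X$. Let $\tau(X)$ say that $E$ is a predilator, and that there is a sequence $(H_{e,e'})$ with the following property. Whenever $\prec^X_e$ and $\prec^X_{e'}$ are linear orders, $H_{e,e'}$ is either an infinite descending sequence in one of them or a witness for $\Cmp(G(\prec^X_e),\prec^X_{e'})$. The formula $\tau$ is $\Sigma^1_1$, and it is true of every real.

We claim that the finitely axiomatized theory
\[ Q=\ATR+\exists X\,[\WO(X)\land\tau(X)\land\neg\WO(E(X))] \]
is inconsistent. Reason in $Q$, and fix such an $X$. Since $E$ is not a dilator, $\chi$ fails, say at $V$ and $W$. By $\tau(X)$ and the invariance of $\Cmp$ under isomorphism, one of $V,W$ has no $X$-recursive copy. Call it $W_0$. Proper initial segments of an $X$-recursive well-order are $X$-recursive. By comparability, every $X$-recursive well-order must therefore embed into $W_0$. Thus $\WO(\prec^X_e)$ is equivalent to the $\Sigma^1_1$ condition that $\prec^X_e$ is a linear order embedding into $W_0$. By $\Delta^1_1$-comprehension and Kleene's normal form theorem, the hyperjump of $X$ exists.

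Take a countable coded $\beta$-model containing $X$. The $\Pi^1_2$-axioms of $\ATR$ pass down to it, and the three conditions on $X$ are absolute. So it is a model of $Q$. We have shown that $Q$ proves its own consistency. The claim follows from G\"odel's second incompleteness theorem.

By the claim, for any real $R$ coding a well-order of type $\alpha$,
\[ \ATR+\WO(\dot R)+\tau(\dot R)\vdash\WO(E(\dot R)). \]
Since $\tau(\dot R)$ is a true $\Sigma^1_1[R]$-sentence, Theorem \ref{thm:main} gives $E(\alpha)\leq|\ATR|_{\Pi^1_2}(\alpha)$. Taking the supremum over $E$ gives one inequality in (2) for countable $\alpha$, and the other is trivial. Finally, an uncountable counterexample would collapse to a countable one. To see this, take the transitive collapse of a countable elementary submodel of a large $H_\kappa$ that contains the counterexample and the codes of both dilators.
\end{proof}

\section{Final remarks}

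Theorem \ref{thm:sharp} needs $|T|_{\Pi^1_3}$: the identity of Theorem \ref{thm:jeon} fails for $R=0^\sharp$, with its usual definition, at every $R$-recursive $\alpha$. The theory $T+\exists0^\sharp+\WO(\alpha)$ proves the well-foundedness of $F_{0^\sharp}(\alpha+\omega)$, which is an uncountable limit cardinal of $L$ above $\alpha$. By contrast, each recursive dilator has a value at $\alpha$ of $L$-cardinality at most that of $\max(\alpha,\omega)$. So $|T|_{\Pi^1_2}(\alpha)$ is at most the next cardinal of $L$ after $\max(\alpha,\omega)$.

We have treated the pure types of Definition \ref{def:ptyx} over $\ACA$, and have not considered weaker base theories. Nor have we addressed the other conjecture in \cite{J}, on the $\Sigma^1_2$-altitude of a real.

The proof of Theorem \ref{thm:values} uses the fact that $\ATR$ does not prove the existence of hyperjumps. It leaves open whether ordinal values can suffice for stronger theories.

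\begin{question}
Let $S,T\supseteq\PCA$ be $\Pi^1_2$-sound, and suppose that $|S|_{\Pi^1_2}(\alpha)\leq|T|_{\Pi^1_2}(\alpha)$ for every ordinal $\alpha$. Must $S\subseteq^{\Sigma^1_2}_{\Pi^1_2}T$ hold?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFRW} J. P. Aguilera, A. Freund, M. Rathjen and A. Weiermann, \emph{Boundedness theorems for flowers and sharps}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3973--3988.

\bibitem{AP} J. P. Aguilera and F. Pakhomov, \emph{The $\Pi^1_2$ consequences of a theory}, J. London Math. Soc. \textbf{107} (2023); arXiv:2109.11652.

\bibitem{Gi} J.-Y. Girard, \emph{$\Pi^1_2$-logic, Part 1: Dilators}, Ann. Math. Logic \textbf{21} (1981), 75--219.

\bibitem{GN} J.-Y. Girard and D. Normann, \emph{Embeddability of ptykes}, J. Symbolic Logic \textbf{57} (1992), 659--676.

\bibitem{GR} J.-Y. Girard and J.-P. Ressayre, \emph{\'El\'ements de logique $\Pi^1_n$}, in: Recursion Theory, Proc. Sympos. Pure Math. \textbf{42}, Amer. Math. Soc., 1985, 389--445.

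\bibitem{J} H. Jeon, \emph{Proof-theoretic dilator and intermediate pointclasses}, arXiv:2501.11220.

\bibitem{J2} H. Jeon, \emph{The behavior of higher proof theory I: Case $\Sigma^1_2$}, arXiv:2406.03801.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

\bibitem{Ke} A. S. Kechris, \emph{Boundedness theorems for dilators and ptykes}, Ann. Pure Appl. Logic \textbf{52} (1991), 79--92.

\bibitem{KW} A. S. Kechris and W. H. Woodin, \emph{A strong boundedness theorem for dilators}, Ann. Pure Appl. Logic \textbf{52} (1991), 93--97.

\bibitem{PW} F. Pakhomov and J. Walsh, \emph{Reducing $\omega$-model reflection to iterated syntactic reflection}, arXiv:2103.12147.

\bibitem{Si} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{W} J. Walsh, \emph{Characterizations of ordinal analysis}, Ann. Pure Appl. Logic \textbf{174} (2023).

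\end{thebibliography}

\end{document}
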